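# Almost transitive norms on uniformly convex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every subspace of a quotient of a θ-Hilbertian space is 1-complemented in a transitive space of the same class. If the space is separable, it is 1-complemented in a separable almost transitive one. In particular, every separable superreflexive Banach lattice is isomorphic to a complemented subspace of a separable, uniformly convex, almost transitive space. In the opposite direction, an almost transitive subspace of $L_p$, $1<p<\infty$, which is isomorphic to a Hilbert space is isometric to one.

## 1. Introduction

Our principal results are the next two theorems, proved below as Theorems 5.1 and 6.3. A Banach space is *transitive* if its surjective linear isometries act transitively on the unit sphere, and *almost transitive* if they have dense orbits there. For $0<\theta<1$, let $\mathcal S_\theta$ be the class of subspaces of quotients of θ-Hilbertian spaces in the sense of Pisier [18]. The definition is recalled in Section 2.

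**Theorem 1.1.** *Let $X\in\mathcal S_\theta$. Then:*

*(1) $X$ is isometric to a 1-complemented subspace of a transitive space $Y\in\mathcal S_\theta$.*

*(2) If $X$ is separable, it is isometric to a 1-complemented subspace of a separable almost transitive space $Y\in\mathcal S_\theta$.*

*In both cases $Y$ and $Y^*$ are uniformly convex of power type $2/\theta$.*

**Theorem 1.2.** *Let $1<p<\infty$. If an almost transitive subspace of $L_p(\mu)$ is isomorphic to a Hilbert space, then it is isometric to a Hilbert space.*

Mazur's rotation problem [1] asks whether a separable transitive space must be a Hilbert space; see the surveys [2], [5]. Its isometric half asks the same for a space already isomorphic to a Hilbert space. Theorem 1.2 settles that half for subspaces of $L_p$.

Among classical spaces almost transitivity is rare. The description of isometries by Kalton and Randrianantoanina [14] shows that an almost transitive rearrangement-invariant space on $[0,1]$ is an $L_p$-space. On the other hand, Lusky [15] proved that every separable Banach space is 1-complemented in a separable almost transitive space. His construction does not preserve reflexivity. Reflexivity is a real constraint here, since a reflexive almost transitive space is already uniformly convex and uniformly smooth ([4], [12]).

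Deville, Godefroy and Zizler [7] asked whether every superreflexive space has an equivalent almost transitive norm. Ferenczi and Rosendal [9] showed that the answer is no, and Dilworth and Randrianantoanina [8] showed that it is no even for $\ell_p$, $p\ne2$. The standard uniformly convex almost transitive spaces are $L_p$-spaces, their vector-valued versions, and certain noncommutative $L_p$-spaces (see [5]). Theorem 1.1 shows that for a very large class of superreflexive spaces, the question of [7] has a positive answer once a complementary summand is added (Corollary 5.2). We know of no earlier uniformly convex version of Lusky's theorem.

The proof has two parts.

First, we glue two spaces of $\mathcal S_\theta$ along a line without leaving $\mathcal S_\theta$. No constant may be lost, because the gluing is repeated infinitely often. We replace the line by an analytic family of lines, glue on the boundary of the disc, and interpolate (Theorem 3.4).

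Second, we show that gluing along lines is all that transitivity requires (Theorem 4.3). Amalgamation has been used before to produce homogeneous Banach spaces ([11], [20]), but there one amalgamates over all finite-dimensional subspaces. To work with lines alone we adapt Robinson's infinite forcing [21].

The limits of these results should be stated plainly. We do not solve Mazur's problem: the transitive spaces of Theorem 1.1 are not claimed to be separable, and the separable ones are only shown to be almost transitive. We also do not know whether Corollary 5.2 holds for every superreflexive space. For equivalent norms on Hilbert space, Proposition 6.1 reduces the existence of a non-Euclidean almost transitive one to a finite-dimensional question.

## 2. Introductory remarks on interpolation families

Scalars are complex in Sections 2 and 3. Let $m$ be normalized Lebesgue measure on the circle $\mathbf T$, and fix an arc $I$ with $m(I)=\theta$.

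Let $V$ be a finite-dimensional vector space with a reference Euclidean norm $|\cdot|$. A *θ-family* on $V$ is a Borel family of norms $(\|\cdot\|_z)_{z\in\mathbf T}$, uniformly equivalent to $|\cdot|$, such that $\|\cdot\|_z$ is Euclidean for $z\in I$. For $f\in H^\infty(V)$ put $\|f\|=\operatorname{ess\,sup}_z\|f(z)\|_z$. Let $V_0$ be $V$ with the norm
$$\|v\|=\inf\{\|f\|:\ f\in H^\infty(V),\ f(0)=v\}.$$

The dual norms form a θ-family on $V^*$. We use two facts from [6]:

- the infimum is attained, and we call a minimizer an *extremal* for $v$;
- $(V_0)^*=(V^*)_0$ isometrically.

A *θ-Hilbertian space* is an ultraproduct of spaces of the form $V_0$. The class $\mathcal S_\theta$ consists of all spaces isometric to $Y/Z$, where $Z\subset Y$ are closed subspaces of a θ-Hilbertian space.

Call a class of Banach spaces *local* if it is closed under isometry, closed subspaces and ultraproducts. The class $\mathcal S_\theta$ is local, since an ultraproduct of ultraproducts is an ultraproduct and $(Y_\alpha/Z_\alpha)_{\mathcal U}=(Y_\alpha)_{\mathcal U}/(Z_\alpha)_{\mathcal U}$. It is also closed under quotients.

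The next lemma is the usual interpolation proof of Clarkson's inequality.

**Lemma 2.1.** *Let $q=2/\theta$ and $1/p+1/q=1$. If $X\in\mathcal S_\theta$, then both $X$ and $X^*$ satisfy*
$$(\|v_1+v_2\|^q+\|v_1-v_2\|^q)^{1/q}\le 2^{1/q}(\|v_1\|^p+\|v_2\|^p)^{1/p}.$$
*In particular, $X$ is uniformly convex and uniformly smooth.*

*Proof.* The inequality bounds the norm of a fixed symmetric matrix from $\ell_p^2(X)$ to $\ell_q^2(X)$. It therefore passes to ultraproducts, subspaces, quotients and duals, and we may assume $X=V_0$.

Let $\psi$ be the analytic function on the disc whose real part is the Poisson integral of $\frac12\chi_I+\chi_{\mathbf T\setminus I}$, normalized by $\psi(0)=1/p$. Take $v_1,v_2\in V_0$ and $\xi_1,\xi_2\in V_0^*$ with $\sum\|v_j\|^p=\sum\|\xi_j\|^p=1$. Let $f_j$ and $g_j$ be extremals for $v_j/\|v_j\|$ and $\xi_j/\|\xi_j\|$, and put
$$F_j=\|v_j\|^{p\psi}f_j,\qquad G_j=\|\xi_j\|^{p\psi}g_j.$$
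A zero vector is represented by the zero function.

The function $\Phi=G_1(F_1+F_2)+G_2(F_1-F_2)$ is bounded and analytic. Off $I$ we have $|\Phi|\le1$ by the triangle inequality. On $I$ we have $|\Phi|\le\sqrt2$ by the parallelogram law. Since $\log|\Phi|$ is subharmonic,
$$|\xi_1(v_1+v_2)+\xi_2(v_1-v_2)|=|\Phi(0)|\le2^{\theta/2}=2^{1/q}.\qquad\blacksquare$$

Thus each unit vector $x$ of a space in $\mathcal S_\theta$ has a unique norming functional, which we denote by $x^*$.

*Remark.* In [18] the arc may be any set of measure θ, and the equivalence constants need only be log-integrable. This gives the same class $\mathcal S_\theta$. Indeed, the duality theorem of [18] describes the subquotients by matrix inequalities depending only on θ, and log-integrable families are approximated by bounded ones by truncation. This identification is needed only for Corollary 5.2.

## 3. Amalgamation over lines

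Let $X_1,X_2\in\mathcal S_\theta$ have unit vectors $x_1,x_2$. On the algebraic sum $X_1\oplus X_2$ define
$$P_1(v_1,v_2)=v_1+x_2^*(v_2)x_1,\qquad P_2(v_1,v_2)=v_2+x_1^*(v_1)x_2 .$$
An *amalgam* of $(X_1,x_1)$ and $(X_2,x_2)$ is a seminorm $s$ on $X_1\oplus X_2$ such that:

(a) $s(v_1,0)\le\|v_1\|$ and $s(0,v_2)\le\|v_2\|$;

(b) $\|P_iu\|\le s(u)$ for $i=1,2$ and all $u$;

(c) $s(x_1,-x_2)=0$;

(d) the Banach space $W$ associated with $s$ belongs to $\mathcal S_\theta$.

By (a) and (b), the natural maps $j_i:X_i\to W$ are isometric, and $j_iP_i$ induces a contractive projection onto $j_iX_i$. By (c), $j_1x_1=j_2x_2$.

We call the pair $(X_1,X_2)$ *good* if an amalgam exists for every choice of $x_1$ and $x_2$. This relation is symmetric.

**Lemma 3.1.** *If $V^1$ and $V^2$ carry θ-families, then $(V^1_0,V^2_0)$ is good.*

*Proof.* Let $f_i$ be an extremal for $x_i$ and $g_i$ an extremal for $x_i^*$. The analytic function $g_i(z)(f_i(z))$ is bounded by 1 and equals 1 at the origin, so it is identically 1. Hence, for almost every $z\in\mathbf T$, the vector $f_i(z)$ has norm one for $\|\cdot\|_z$ and $g_i(z)$ norms it. We ignore the exceptional null set.

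For $u=(v_1,v_2)\in U=V^1\oplus V^2$ put
$$P_1(z)u=v_1+g_2(z)(v_2)f_1(z),\qquad P_2(z)u=v_2+g_1(z)(v_1)f_2(z).$$
These operators are bounded analytic functions of $z$, and $P_i(0)=P_i$. Writing
$$a=g_1(z)(v_1)+g_2(z)(v_2),\qquad h_i=v_i-g_i(z)(v_i)f_i(z),$$
we have $P_i(z)u=af_i(z)+h_i$. Define seminorms on $U$ by
$$s_z(u)=\begin{cases}\bigl(|a|^2+\|h_1\|_z^2+\|h_2\|_z^2\bigr)^{1/2}, & z\in I,\\[3pt] \max\bigl(\|P_1(z)u\|_z,\|P_2(z)u\|_z\bigr), & z\notin I.\end{cases}$$

For $z\in I$ the norm of $V^i$ is Euclidean, so $g_i(z)$ is the inner product with $f_i(z)$. Therefore $h_i\perp f_i(z)$ and $\|P_i(z)u\|_z^2=|a|^2+\|h_i\|_z^2$. It follows that, both on and off $I$,
$$s_z(v_1,0)=\|v_1\|_z,\qquad s_z(0,v_2)=\|v_2\|_z,\tag{1}$$
$$\|P_i(z)u\|_z\le s_z(u),\qquad s_z(f_1(z),-f_2(z))=0.\tag{2}$$

For $k\in\mathbf N$, the norms $(s_z(u)^2+k^{-2}|u|^2)^{1/2}$ form a θ-family on $U$. Let $\|\cdot\|_k$ be the resulting norm at the origin. We obtain three estimates, with a constant $C$ independent of $k$.

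- If $F$ is an extremal for $v_1$, then $(F,0)$ takes the value $(v_1,0)$ at the origin. So (1) gives $\|(v_1,0)\|_k\le(1+C/k)\|v_1\|$. The same holds for $v_2$.
- If $F\in H^\infty(U)$ and $F(0)=u$, then $P_i(z)F(z)$ is bounded and analytic, with value $P_iu$ at the origin. So (2) gives $\|P_iu\|\le\|u\|_k$.
- Applying (2) to the function $(f_1,-f_2)$ gives $\|(x_1,-x_2)\|_k\le C/k$.

Let $s$ be the limit of the norms $\|\cdot\|_k$ along a free ultrafilter. It satisfies (a), (b) and (c). Its associated space is a subspace of the ultraproduct of the spaces $(U,\|\cdot\|_k)$, which gives (d). ∎

**Lemma 3.2.** *If $(X_\alpha,E)$ is good for every $\alpha$, then so is $((X_\alpha)_{\mathcal U},E)$.*

*Proof.* Represent a unit vector $x$ of the ultraproduct by unit vectors $x_\alpha$. The functional $(v_\alpha)\mapsto\lim_{\mathcal U}x_\alpha^*(v_\alpha)$ norms $x$, so it equals $x^*$ by Lemma 2.1.

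Given a unit vector $e\in E$, choose amalgams $s_\alpha$ of $(X_\alpha,x_\alpha)$ and $(E,e)$, and set
$$s((v_\alpha),w)=\lim_{\mathcal U}s_\alpha(v_\alpha,w).$$
This is well defined by (a), and (a), (b), (c) pass to the limit. The associated space embeds in the ultraproduct of the spaces associated with the $s_\alpha$. ∎

**Lemma 3.3.** *If $(U,E)$ is good and $Z\subset Y\subset U$ are closed subspaces, then $(Y/Z,E)$ is good.*

*Proof.* Let $Q:Y\to Y/Z$ be the quotient map, and let $x\in Y/Z$ and $e\in E$ be unit vectors. By reflexivity, $x=Qy$ for some $y\in Y$ with $\|y\|=1$. Any Hahn–Banach extension of $x^*Q$ to $U$ norms $y$. By uniqueness, $y^*|_Y=x^*Q$.

Let $s$ be an amalgam of $(U,y)$ and $(E,e)$. For $v\in Y$ and $w\in E$ put
$$\tilde s(Qv,w)=\inf_{\zeta\in Z}s(v+\zeta,w).$$
Properties (a) and (c) are immediate. Property (d) holds because the new space is a quotient of a subspace of the old one. For (b), if $\zeta\in Z$ then
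$$s(v+\zeta,w)\ge\|v+\zeta+e^*(w)y\|\ge\|Qv+e^*(w)x\|$$
and
$$s(v+\zeta,w)\ge\|w+y^*(v+\zeta)e\|=\|w+x^*(Qv)e\|.\qquad\blacksquare$$

Applying Lemmas 3.2 and 3.3 first in one variable and then in the other, starting from Lemma 3.1, we obtain the following.

**Theorem 3.4.** *Let $X_1,X_2\in\mathcal S_\theta$ have unit vectors $x_1,x_2$. There are $W\in\mathcal S_\theta$ and isometric embeddings $j_i:X_i\to W$, with 1-complemented ranges, such that $j_1x_1=j_2x_2$.*

## 4. Generic spaces

In this section scalars are real or complex and $\mathcal K$ is a local class. We work in one of two settings.

(A) Every isometric embedding is called *admissible*.

(B) All members of $\mathcal K$ are reflexive, and an isometric embedding is called *admissible* if its range is 1-complemented.

In either setting, compositions of admissible embeddings are admissible. So is the diagonal embedding into an ultrapower; in (B) the projection is the weak limit.

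An *admissible chain* is a well-ordered increasing family $(M_\alpha)$ in $\mathcal K$ all of whose inclusions are admissible. Its *limit* $M$ is the completion of the union. The limit embeds in an ultraproduct of the $M_\alpha$, so $M\in\mathcal K$. Each inclusion $M_\alpha\subset M$ is admissible: in (B), take a pointwise weak cluster point of contractive projections $M_\beta\to M_\alpha$.

We say that $\mathcal K$ has *amalgamation over lines* if, for any $X_1,X_2\in\mathcal K$ with unit vectors $x_1,x_2$, there are admissible embeddings $j_i:X_i\to W\in\mathcal K$ with $j_1x_1=j_2x_2$.

We use the formulas of continuous logic for the unit ball [3].

- A formula of rank 0 is a continuous real function of finitely many expressions $\|\sum\lambda_iv_i\|$.
- A formula of rank at most $n+1$ is a continuous function of finitely many formulas of rank at most $n$ and of expressions $\inf_{\|w\|\le1}\varphi(\bar v,w)$, where $\varphi$ has rank at most $n$.

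Variables range over the unit ball, and $\varphi^M$ denotes the value of $\varphi$ in $M$. Each formula is uniformly continuous, with a modulus that does not depend on $M$.

**Proposition 4.1.** *There is a subclass $\mathcal G\subset\mathcal K$ such that:*

*(1) every member of $\mathcal K$ embeds admissibly in a member of $\mathcal G$;*

*(2) admissible embeddings between members of $\mathcal G$ preserve the values of all formulas.*

*Proof.* We construct classes $\mathcal K=\mathcal K_0\supset\mathcal K_1\supset\cdots$ with these properties:

(i) every member of $\mathcal K$ embeds admissibly in a member of $\mathcal K_n$;

(ii) admissible embeddings between members of $\mathcal K_n$ preserve formulas of rank at most $n$;

(iii) $\mathcal K_n$ is closed under limits of admissible chains.

All three hold for $n=0$. Suppose they hold for $n$.

A *task* over $M$ is a triple $(\varphi,\bar a,r)$, where $\varphi$ has rank at most $n$, $\bar a$ is a tuple in the unit ball of $M$, and $r$ is rational. It is *solved* in $N\supset M$ if $\varphi^N(\bar a,b)<r$ for some $b$ in the unit ball of $N$. By (ii), a solved task stays solved in admissible extensions within $\mathcal K_n$.

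Let $\mathcal K_{n+1}$ consist of those $M\in\mathcal K_n$ such that every task over $M$ which is solved in an admissible extension in $\mathcal K_n$ is already solved in $M$.

If $M\subset N$ is an admissible inclusion in $\mathcal K_{n+1}$, then $\inf_w\varphi(\bar a,w)$ has the same value in $M$ and in $N$ for every $\varphi$ of rank at most $n$. This gives (ii) for $n+1$.

For (iii), let $M$ be the limit of an admissible chain $(M_\alpha)$ in $\mathcal K_{n+1}$. Then $M\in\mathcal K_n$. Suppose $(\varphi,\bar a,r)$ is solved in an admissible extension $N\in\mathcal K_n$ of $M$. Choose a rational $r'<r$ such that $(\varphi,\bar a,r')$ is also solved in $N$. By uniform continuity, for $\bar a'$ in some $M_\alpha$ and close enough to $\bar a$, the task $(\varphi,\bar a',r')$ is solved in $N$. It is therefore solved in $M_\alpha$, and hence in $M$. If $\bar a'$ is close enough to $\bar a$, the same vector solves $(\varphi,\bar a,r)$ in $M$.

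For (i), start with $M^0\in\mathcal K_n$ and well-order the tasks over $M^0$. Build an admissible chain in $\mathcal K_n$ as follows. At each task, pass to an admissible extension in $\mathcal K_n$ that solves it, if the current space has one, and otherwise stay put. Take limits at limit stages. Call the final space $M^1$, and repeat to obtain $M^2,M^3,\dots$, with limit $M$.

Suppose a task over some $M^k$ is solved in an admissible extension $N\in\mathcal K_n$ of $M$. Then $N$ was an available extension when that task was considered, so the task is solved in $M$. The approximation argument of the previous paragraph extends this to all tasks over $M$. Thus $M\in\mathcal K_{n+1}$.

Finally, put $\mathcal G=\bigcap_n\mathcal K_n$. Then (2) follows from (ii). Given $X\in\mathcal K$, take an admissible chain $X\subset M_1\subset M_2\subset\cdots$ with $M_n\in\mathcal K_n$. By (iii), its limit lies in every $\mathcal K_n$, which proves (1). ∎

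Call $M$ *uniform* if every formula in one free variable is constant on the unit sphere of $M$.

**Lemma 4.2.** *A uniform space $M\in\mathcal K$ embeds admissibly in a transitive member of $\mathcal K$.*

*Proof.* We need three standard theorems from [3].

- Łoś's theorem: in an ultrapower, $\varphi((v_\alpha))=\lim_{\mathcal U}\varphi(v_\alpha)$.
- The elementary chain theorem: if the inclusions of a chain preserve all formulas, so do the inclusions into its limit.
- The Keisler–Shelah theorem: if unit vectors $x,y\in N$ give the same value to every formula, then some ultrapower of $N$ has a surjective linear isometry carrying $x$ to $y$.

Consider chains starting at $M$ in which each successor is an ultrapower of its predecessor and limits are taken at limit stages. Such a chain is admissible. By the first two theorems, all of its terms are uniform. A surjective isometry of any term extends to a surjective isometry of every later term, by taking ultrapowers and limits.

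Well-order the pairs $(x,y)$ of unit vectors of $M$. At the step belonging to $(x,y)$, use the Keisler–Shelah theorem to pass to an ultrapower in which an isometry carries $x$ to $y$. We obtain $M'$ in which all unit vectors of $M$ lie in one orbit.

Repeat with $M'$ in place of $M$, and so on countably many times. The limit $N$ is almost transitive. An ultrapower of $N$ along a free ultrafilter on $\mathbf N$ is then transitive: given unit vectors $(x_n)$ and $(y_n)$, choose isometries $g_n$ with $\|g_nx_n-y_n\|<1/n$. ∎

**Theorem 4.3.** *Suppose $\mathcal K$ has amalgamation over lines. Then every $X\in\mathcal K$ embeds admissibly in a transitive member of $\mathcal K$. If $X$ is separable, it embeds admissibly in a separable almost transitive member of $\mathcal K$.*

*Proof.* We may assume $X\ne\{0\}$. Embed $X$ admissibly in some $M\in\mathcal G$, and let $x,y$ be unit vectors of $M$. Amalgamate $(M,x)$ with $(M,y)$, and embed the result admissibly in some $N\in\mathcal G$. This gives admissible embeddings $j_1,j_2:M\to N$ with $j_1x=j_2y$. By Proposition 4.1, for every formula $\varphi$,
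$$\varphi^M(x)=\varphi^N(j_1x)=\varphi^N(j_2y)=\varphi^M(y).$$
So $M$ is uniform, and Lemma 4.2 provides a transitive space $Y\supset M$.

Now let $X$ be separable. Put $Y_0=X$ and fix a unit vector $x_0\in X$. Given a separable $Y_n\subset Y$, choose a countable group $G_n$ of isometries of $Y$, containing the groups chosen earlier, such that $G_nx_0$ contains a dense subset of the sphere of $Y_n$. Let $Y_{n+1}$ be the closed span of $G_nY_n$.

The closure of $\bigcup Y_n$ is separable and invariant under $\bigcup G_n$, and the orbit of $x_0$ is dense in its sphere. In setting (B), the contractive projection of $Y$ onto $X$ restricts to this subspace. ∎

## 5. Transitive uniformly convex spaces

**Theorem 5.1.** *Every $X\in\mathcal S_\theta$ is isometric to a 1-complemented subspace of a transitive space in $\mathcal S_\theta$. If $X$ is separable, it is isometric to a 1-complemented subspace of a separable almost transitive space in $\mathcal S_\theta$.*

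*Proof.* The class $\mathcal S_\theta$ is local, and its members are reflexive by Lemma 2.1. By Theorem 3.4 it has amalgamation over lines in setting (B). Apply Theorem 4.3. ∎

Together with Lemma 2.1, this proves Theorem 1.1.

For an isomorphic version, define
$$\Delta_X(\varepsilon)=\sup\|a\otimes\mathrm{id}:\ell_2^n(X)\to\ell_2^n(X)\|,$$
where the supremum is over all $n$ and all matrices $a$ with $\|a\|_{2\to2}\le\varepsilon$ and $\|(|a_{ij}|)\|_{2\to2}\le1$. Pisier [18] proved that a complex space $X$ is isomorphic to a member of some $\mathcal S_\theta$ if and only if $\Delta_X(\varepsilon)=O(\varepsilon^\alpha)$ for some $\alpha>0$.

**Corollary 5.2.** *Let $X$ be a separable real or complex Banach space with $\Delta_X(\varepsilon)=O(\varepsilon^\alpha)$ for some $\alpha>0$. Then there is a separable space $Z$ such that $X\oplus Z$ has an equivalent norm which is uniformly convex, uniformly smooth and almost transitive.*

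*This applies to every separable subspace of a quotient of a superreflexive Banach lattice or of a noncommutative $L_p$-space, $1<p<\infty$.*

*Proof.* In the complex case, combine Pisier's theorem with Theorem 5.1.

In the real case, splitting matrices into real and imaginary parts shows that the complexification of $X$ satisfies the same hypothesis. The space $X$ is complemented in its complexification, and an almost transitive complex space is almost transitive as a real space.

For the last statement, the hypothesis passes to subspaces and quotients. By interpolation it holds for every complex interpolation space $(X_0,H)_\theta$ with $H$ a Hilbert space. Superreflexive lattices are isomorphic to such spaces by [17], and noncommutative $L_p$-spaces are covered by interpolation with $L_2$. ∎

*Remark.* Every separable superreflexive rearrangement-invariant space is therefore complemented, after renorming, in a separable uniformly convex almost transitive space. The same is true of the 2-convexified Tsirelson space and of every subspace of $\ell_p$, $1<p<\infty$.

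## 6. Spaces isomorphic to Hilbert space

Theorem 4.3 removes the isometry group from the almost transitive form of the isometric rotation problem.

**Proposition 6.1.** *The following are equivalent.*

*(1) $\ell_2$ has an equivalent almost transitive norm which is not Euclidean.*

*(2) There is a class $\mathcal A$ of finite-dimensional spaces, not all Euclidean and at uniformly bounded distance from Euclidean spaces, with this property: any two members with marked unit vectors embed isometrically in a third member so that the marked vectors coincide.*

*Proof.* Assume (1), and let $Y$ be an ultrapower of the renormed space along a free ultrafilter on $\mathbf N$. It is transitive and isomorphic to a Hilbert space. Let $\mathcal A$ be the class of its finite-dimensional subspaces. If $gx_2=x_1$ for an isometry $g$ of $Y$, then $E_1+gE_2$ amalgamates $(E_1,x_1)$ and $(E_2,x_2)$.

Assume (2), and let $\mathcal K$ be the class of subspaces of ultraproducts of members of $\mathcal A$. This class is local, and its members are isomorphic to Hilbert spaces. Any two members may be represented over a common ultrafilter, and then an ultraproduct of amalgams is an amalgam. So $\mathcal K$ has amalgamation over lines in setting (A).

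By Theorem 4.3, a non-Euclidean member of $\mathcal A$ lies in a separable almost transitive member of $\mathcal K$. That space is infinite-dimensional, since a finite-dimensional almost transitive space is Euclidean. ∎

We now show that no such class exists inside $L_p$. The next lemma is the familiar argument by invariant renorming (cf. [10], [12]).

**Lemma 6.2.** *Let $X$ be a real almost transitive space with a Hilbert norm $|\cdot|$ such that $|x|\le\|x\|\le K|x|$. Then, for all $x,y\in X$,*
$$2\|x\|^2+2K^{-2}\|y\|^2\le\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2K^2\|y\|^2 .$$

*Proof.* Let $G$ be the isometry group. The norm $\sup_{g\in G}|gx|$ is $G$-invariant, so it equals $c\|x\|$ for some $0<c\le1$. For each $g\in G$,
$$c^2(\|x+y\|^2+\|x-y\|^2)\ge2|gx|^2+2|gy|^2\ge2|gx|^2+2K^{-2}\|y\|^2.$$
Taking the supremum over $g$ gives the first inequality.

Every equivalent $G$-invariant norm on $X^*$ is dual to an invariant norm on $X$, and so is a multiple of the usual norm. The same argument therefore gives the first inequality in $X^*$. By duality, this is the second inequality in $X$. ∎

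**Theorem 6.3.** *Let $1<p<\infty$, and let $X$ be an almost transitive subspace of $L_p(\mu)$ which is isomorphic to a Hilbert space. Then $X$ is isometric to a Hilbert space.*

*Proof.* Complex $L_p$ embeds isometrically in a real $L_p$-space, so we may assume the scalars are real. We may also assume $p\ne2$. Let $G$ and $K$ be as in Lemma 6.2.

It suffices to find a nonzero continuous $G$-invariant quadratic form on $X$. Such a form is constant on the sphere, and so is a nonzero multiple of $\|\cdot\|^2$.

For a unit vector $x\in X$ put
$$B_x(y)=\int|x|^{p-2}y^2\,d\mu .$$

*The case $p>2$.* The number $p(p-1)B_x(y)$ is the second derivative of $t\mapsto\|x+ty\|^p$ at $0$. Hence $B_{gx}(gy)=B_x(y)$ for $g\in G$. The second derivative of $t\mapsto\|x+ty\|^2$ at $0$ is at most $2(p-1)B_x(y)$, so Lemma 6.2 gives
$$B_x(y)\ge(p-1)^{-1}K^{-2}\|y\|^2.\tag{3}$$

The map $w\mapsto\bigl(y\mapsto\int wy^2\,d\mu\bigr)$ is a bounded operator from the reflexive space $L_{p/(p-2)}(\mu)$ into the Banach space of continuous quadratic forms on $X$. It sends the unit vector $|x|^{p-2}$ to $B_x$. So the closed convex hull of the forms $B_x$ is weakly compact.

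This set is invariant under the linear isometries $b\mapsto b\circ g^{-1}$, $g\in G$. By Ryll-Nardzewski's theorem [23] it contains a common fixed point, which is nonzero by (3).

*The case $p<2$.* We use the conventions $0^{-r}=\infty$ for $r>0$ and $\infty\cdot0=0$. By Lemma 6.2 and concavity, for a unit vector $x$,
$$\int\frac{|x+ty|^p+|x-ty|^p-2|x|^p}{t^2}\,d\mu\le pK^2\|y\|^2 .$$
The integrand is nonnegative and tends to $p(p-1)|x|^{p-2}y^2$ as $t\to0$. Fatou's lemma gives $B_x(y)\le C\|y\|^2$ with $C=K^2/(p-1)$.

Let $D\subset L_2(\mu)$ be the convex hull of the functions $|x|^{p/2}$, where $x$ ranges over the unit sphere of $X$. Put $r=4/p-2>0$. Since $t\mapsto t^{-r}$ is convex,
$$\int h^{-r}y^2\,d\mu\le C\|y\|^2\qquad(h\in D,\ y\in X).$$
By Fatou's lemma, the same holds for the element $h_0$ of least norm in the closure of $D$. Thus
$$b(y)=\int h_0^{-r}y^2\,d\mu$$
is a continuous positive definite quadratic form on $X$. It remains to show that $b$ is invariant.

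We use the equimeasurability theorem ([13], [19], [22]). If $p$ is not an even integer and $g$ is a linear isometry on the span of $x_1,\dots,x_n$, then
$$\int F(x_1,\dots,x_n)\,d\mu=\int F(gx_1,\dots,gx_n)\,d\mu$$
for every Borel function $F\ge0$ on $\mathbf R^n$ satisfying $F(\lambda s)=|\lambda|^pF(s)$ for all real $\lambda$.

Fix $g\in G$ and $y\in X$. For a convex combination $h=\sum\lambda_i|x_i|^{p/2}$, write $h^g=\sum\lambda_i|gx_i|^{p/2}$. The theorem gives $\|h^g\|_2=\|h\|_2$ and, for every $R>0$,
$$\int\min(h^{-r}y^2,R|y|^p)\,d\mu=\int\min\bigl((h^g)^{-r}(gy)^2,R|gy|^p\bigr)\,d\mu .\tag{4}$$

Choose $h_n\in D$ with $h_n\to h_0$. Then $(h_n^g)$ is also a norm-minimizing sequence in $D$, so it too converges to $h_0$. Pass to a subsequence along which both sequences converge almost everywhere. By dominated convergence, (4) holds with $h_0$ in place of both $h$ and $h^g$. Letting $R\to\infty$ gives $b(y)=b(gy)$. ∎
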